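# Bound and antibound states of the weakly dimerized antiferromagnetic chain at finite wave vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of the $S=\frac12$ Heisenberg chain with weakly alternating exchange is derived at wave vectors $k$ outside the range of sine-Gordon theory, to leading order in the gap $\Delta$. A spinon of finite momentum reverses the dimerization seen by the low-energy modes, which screen it at an energy cost below $0.411\Delta$. At each fixed $k\neq0,\pi$ a singlet is bound below the two-magnon continuum, with binding energy tending to $\Delta|\sin k|$. Above this continuum lies a series of narrow quintuplet levels, whose number grows as $(J/\Delta)^{1/2}$. The square root cusp at the upper two-spinon edge is replaced by an Airy profile of explicit width $\propto\Delta^{4/3}$. The derivation uses effective field theory with Bethe ansatz input and a variational bound.

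---

Antiferromagnetic chains with alternating exchange describe the ordered phase of spin-Peierls compounds such as CuGeO$_3$ [1]. Neutron scattering shows a magnon which is separated from a continuum by a second gap [2]. The alternation in such materials is only a few percent, so the limit of weak dimerization is of particular interest.

Uhrig and Schulz [3] explained the second gap and found square root edges for the continuum. They predicted a singlet below the continuum at all wave vectors. For dimerization that is not too weak they also predicted a bound triplet and an antibound quintuplet. Away from the zone center their evidence came from the RPA and from nearly isolated dimers.

Exact diagonalization and dimer expansions have since confirmed these states [4,5]. High-order series give two singlets, two triplets and two quintuplets near $k=\pi/2$ [5], and spectral densities down to an alternation of $0.25$ [6]. The series lose accuracy as the alternation vanishes. In that limit two analytic theories exist. Sine-Gordon theory [3,7] holds only near the zone center. The theory of linearly confined spinons [8] requires a chain which is already gapped by frustration or anisotropy. To our knowledge, the weak-dimerization asymptotics of the bound states and band edges of the unfrustrated chain at finite $k$ have not been derived.

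We derive them here for

$$H=J\sum_j\,[1+(-1)^j\delta]\,\mathbf S_j\cdot\mathbf S_{j+1},\qquad J>0 .\tag{1}$$

The gap is $\Delta\propto\delta^{2/3}/|\ln\delta|^{1/2}$ [9]. We take $\Delta/J\to0$ at fixed $k$ and write $v=\pi J/2$ and $\ell=\ln(J/\Delta)$. Momentum is conserved modulo $\pi$, so the energies are symmetric about $k=\pi/2$.

What follows is a field-theoretic derivation with estimates of the neglected terms, not a mathematical proof for the lattice model. It rests on three published inputs.

(i) The low-energy modes, called "the field" below, obey [7]

$$H_0-\mu\int dx\,\cos\beta\phi,\qquad H_0=\frac v2\int dx\,[\Pi^2+(\partial_x\phi)^2],\tag{2}$$

with $\beta^2=2\pi$ and $\mu\propto\delta$. The uniform part of $S^z$ is $\rho=\beta\partial_x\phi/2\pi$, and the staggered part is proportional to $\sin\beta\phi$. The particles are a triplet of mass $\Delta\propto\mu^{2/3}$ and a singlet of mass $\sqrt3\Delta$. The vacuum energy density is $-\Delta^2/(4\sqrt3\,v)$ [10]. Differentiating it with respect to $\mu$ gives

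$$W\equiv\mu\langle\cos\beta\phi\rangle=\frac{\Delta^2}{3\sqrt3\,v}.\tag{3}$$

The marginal operator omitted from (2) causes relative corrections of order $1/\ell$.

(ii) At $\delta=0$ the excitations are spinons with spin $\frac12$ and energy $v\sin q=v/\cosh\theta$, where $0\le q\le\pi$ and $\theta$ is the rapidity. They scatter elastically. The singlet and triplet phases differ by $2\arctan(\pi/\theta_{12})$, where $\theta_{12}$ is the rapidity difference [11].

(iii) Near an edge of the continuum, spinons of finite momentum ("hard" spinons) act as mobile point impurities in the field [12,13]. In the isotropic chain each is a transparent spin-$\frac12$ impurity. Its leading coupling is a marginally irrelevant exchange with the chiral spin currents $\mathbf J_{R,L}$ [14].

We first determine how the dimerization acts in the presence of a hard spinon. On a ring of even length $L$ the total spin is an integer. With one hard spinon the field therefore carries a half-odd $S^z$. Since $\beta\phi(x+L)-\beta\phi(x)=2\pi S^z$, the operator $\cos\beta\phi$ is then antiperiodic. The staggered bond energy $(-1)^j\mathbf S_j\cdot\mathbf S_{j+1}$ is periodic, however, and away from the impurity it is a constant multiple of $\cos\beta\phi$. This multiple must change sign at the impurity.

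The Bethe ansatz confirms the sign change. In the XXZ chain with Luttinger parameter $K$, the phase shift of a hard hole is $1-K$ [13], which means a jump of $\beta\phi$ by $2\pi(1-K)$. The jump is $\pi$ at the isotropic point $K=\frac12$ and vanishes for free fermions.

By locality, every hard spinon acts in the same way. For positions $X_i$ and conjugate momenta $q_i$ we obtain

$$H_{\rm eff}=\sum_i v\sin q_i+H_0-\mu\int dx\,\eta(x)\cos\beta\phi,\qquad \eta(x)=\prod_i{\rm sgn}(X_i-x).\tag{4}$$

The following terms are left out of (4).

- The marginal couplings shift levels by $O(\Delta/\ell)$. They are restored below where they matter.
- Backscattering of the field at $X_i$ transfers momentum $\pi$ and so needs a factor $\delta$. It contributes $\delta J(\Delta/J)^{1/2}\sim\Delta^2/J$, up to logarithms. Irrelevant operators contribute at the same order.
- Processes which change the number of hard spinons are absent at $\delta=0$ by (ii). Their rate is at most of order $\delta^2J\sim\Delta^3/J^2$, again up to logarithms.

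Suppose that all hard spinons move with the same velocity $u=v\cos q$. In their frame the field evolves with its Hamiltonian minus $uP$, where $P$ is the field momentum. The field action is Lorentz invariant, so a boost makes $\eta$ static. The ratio of proper time to laboratory time is $\sqrt{1-u^2/v^2}=\sin q$, and lengths contract by the same factor. Hence

$$E_{\rm moving}(R)=\sin q\;E_{\rm static}(R/\sin q)\tag{5}$$

for every level, where $R$ stands for the distances between the sign changes. Energies are measured from the vacuum, whose energy density does not depend on the sign of $\mu$. It remains to study static interfaces.

Consider a single interface, $\eta=-{\rm sgn}\,x$. The minima of the potential on its two sides differ by $\pi$ in $\beta\phi$, so it carries half-odd spin. It is the continuum limit of an odd open chain which ends in strong bonds and has its dimerization reversed at the center. By the Lieb-Mattis theorem [15] the ground state is a doublet. We call its energy $\sigma=c\Delta$, where $c$ is a pure number. The continuum starts at $\sigma+\Delta$, with one magnon far from the interface.

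To bound $c$, take the exact vacuum of (2) and shift $\beta\phi$ by a classical profile $\vartheta(x)$ which runs from $0$ to $\pi$. Such profiles go back to Ref. [16]. Since $\langle\partial_x\phi\rangle=\langle\sin\beta\phi\rangle=0$ in the vacuum,

$$\sigma\le\int dx\left[\frac{v}{4\pi}\vartheta'^2+W(1-\eta\cos\vartheta)\right].\tag{6}$$

We set $\vartheta(0)=\pi/2$ and make the two terms equal on each half line. Each half then contributes

$$\sqrt{\frac{2vW}{\pi}}\int_0^{\pi/2}\sin\frac\vartheta2\,d\vartheta=(2-\sqrt2)\sqrt{\frac{2vW}{\pi}} .$$

With (3) this yields

$$c\le(4-2\sqrt2)\sqrt{\frac{2}{3\sqrt3\,\pi}}<0.411 .\tag{7}$$

Two interfaces thus cost less than one magnon. This inequality is the origin of the quintuplet levels.

Now take two interfaces at a distance $R$, and let $V_S(R)$ be the lowest energy of the field with spin $S$. At large distance the two doublets decouple, so $V_0(\infty)=V_1(\infty)=2\sigma$.

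For $R\ll v/\Delta$ the reversed region is the weak perturbation $2\mu\int_0^R\cos\beta\phi\,dx$. In first order it raises the vacuum by $2WR$. The second order is of size $\mu^2R^2\ln(v/\Delta R)/v$, because the correlation of $\cos\beta\phi$ behaves as $1/r$ at short distance. Because $\Delta\propto\mu^{2/3}$, a slow magnon sees a well of depth $4\Delta/3$ and width $R$. Such a well binds a particle of mass $\Delta/v^2$, and we find

$$V_0\simeq2WR,\qquad V_1\simeq V_0+\Delta-\frac89\frac{\Delta^3R^2}{v^2}.\tag{8}$$

Two further properties are needed. First, $c>0$. To see this, exchange space and imaginary time. Let $|\pm\rangle$ be the vacua of the Hamiltonians $H_\pm$ with couplings $\pm\mu$, with their energy set to zero. For a long time extent $T$,

$$e^{-TV_0(R)}\sim\langle+|e^{-RH_-/v}|+\rangle\ge|\langle-|+\rangle|^2\sim e^{-2T\sigma}.$$

Hence $2\sigma\ge V_0(R)$, which is positive at small $R$.

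Second, the triplet stays bound for every $R>0$. An even open chain with positive couplings is equivalent to a four-state Potts chain. The bonds $(2j-1,2j)$ become transverse fields and the other bonds become ferromagnetic couplings. The triplet gap is the decay rate of the Potts spin correlation in imaginary time [17]. Widening the reversed region lowers fields and raises couplings. By the FKG inequality this can only increase the correlation. So $V_1-V_0$ does not increase with $R$, and (8) gives $V_1<V_0+\Delta$ for all $R>0$.

We turn to the bottom of the spectrum at $0<k<\pi$. One has $\sum_i\sin q_i\ge|\sin\sum_iq_i|$, with equality only if all but one of the $q_i$ are $0$ or $\pi$. The states within $O(\Delta)$ of $v\sin k$ therefore contain exactly one hard spinon. Its momentum is $k-P$ and its energy is $v\sin k-uP$ with $u=v\cos k$. The neglected recoil is $O(\Delta^2/J)$. By (5), each level $E$ of the single interface gives

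$$\omega=(v+E)\sin k .\tag{9}$$

The ground doublet $\mathbf s$ of the interface combines with the spin $\mathbf S$ of the hard spinon into a triplet and a singlet. These are degenerate in (4). The continuum begins $\Delta\sin k$ above them.

The marginal exchange decides their order, and its strength follows from (ii). Put the hard spinon on a ring with one soft right-moving spinon, so that $\theta_{12}\simeq\ln L$. The singlet and triplet phases differ by $2\pi/\theta_{12}$. Momentum quantization then splits the two levels by $(v-u)\,2\pi/(L\theta_{12})$.

For two soft spinons moving in opposite directions, the relative velocity is $2v$ and $\theta_{12}\simeq2\ln L$. The same formula then gives $2\pi v/(L\ln L)$. This is the known splitting, with the singlet higher [18], and it fixes the sign.

Left movers are treated in the same way. In the massive theory $\ln L$ is cut off at $\ell$. The exchange which reproduces these splittings is

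$$H_K=-\frac{2\pi}{\ell}\big[(v-u)\mathbf J_R(X)+(v+u)\mathbf J_L(X)\big]\cdot\mathbf S .\tag{10}$$

The boost multiplies $\mathbf J_{R,L}$ by $[(v\pm u)/(v\mp u)]^{1/2}$. The bracket thus equals $v\sin k\,\boldsymbol\rho(0)$, where $\boldsymbol\rho$ is the spin density in the rest frame. Within the ground doublet, rotation invariance and scaling give $\boldsymbol\rho(0)=2(b\Delta/v)\,\mathbf s$, with a pure number $b$.

This number is positive. In the state $s^z=\frac12$, the equation of motion of $\phi$ gives

$$v\,\partial_x\langle\rho\rangle=\mu\,\eta(x)\langle\sin\beta\phi\rangle .$$

The staggered magnetization $\langle\sin\beta\phi\rangle$ has one sign everywhere. Indeed, in the loop representation [17] of the odd chain it is proportional to the probability that the site lies on the open line. So $\langle\rho\rangle$ is monotonic on each side of the interface. It vanishes at infinity and integrates to $\frac12$, and it therefore has a positive maximum at $x=0$.

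Using $\mathbf s\cdot\mathbf S=\frac14$ and $-\frac34$, we obtain for the magnon, the singlet and the continuum threshold

$$
\begin{aligned}
\omega_T&=\big[v+c\Delta+O(\Delta/\ell)\big]\sin k,\\
\omega_S-\omega_T&\simeq\frac{4\pi b}{\ell}\,\Delta\sin k,\\
\omega_{\rm cont}-\omega_T&\simeq\Delta\sin k .
\end{aligned}\tag{11}
$$

The singlet predicted in Ref. [3] thus exists at every fixed $0<k<\pi$ as $\delta\to0$. Its binding energy tends to $\Delta\sin k$, which is the whole second gap. A merging of singlet and magnon was seen in series for the frustrated chain with an exact dimer ground state [5]. Here it occurs without frustration, and logarithmically.

In the laboratory frame the field momenta reach $\Delta/(v\sin k)$, so (11) requires $\sin^2k\gg\Delta/J$. In the opposite regime (2) applies. There the binding energy is $\sqrt{4\Delta^2+v^2k^2}-\sqrt{3\Delta^2+v^2k^2}$, with $k$ measured from the zone center. Both expressions are of order $\Delta^{3/2}/J^{1/2}$ where the regimes meet. The same holds for the two expressions for $\omega_T-v\sin k$. This is a check on (4).

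We next consider the upper edge $\omega_U=2vw$ of the two-spinon continuum, where $w=\sin(k/2)$. For $\pi/2\le k\le\pi$, Eq. (11) places the top of the two-magnon continuum at $\omega_U+2\sigma w$.

Near this edge there are two hard spinons, with momenta $(k-P)/2\pm p$. Their energy is $\omega_U-uP-vwp^2$, now with $u=v\cos(k/2)$. The relative motion has a negative mass. For energies of order $\Delta$ one has $p\sim(\Delta/J)^{1/2}$ and distances $R\sim J/\Delta$. Its frequency is then of order $\Delta(\Delta/J)^{1/2}$, far below that of the field. The Born-Oppenheimer approximation is therefore controlled, and (5) gives

$$H_{\rm rel}=\omega_U+w\big[V_S(R/w)-vp^2\big].\tag{12}$$

The potential is linear at short distance and saturates at $2\sigma$. Hard spinons are thus screened rather than permanently confined, and each turns into a magnon when they separate. A sublinear potential for low-energy spinons was proposed in Ref. [19].

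In the sector of total spin $2$, the lowest configuration at fixed $R$ has both hard spinons parallel to the triplet of the field. The relevant potential is $V_1$. By (8) it starts at $\Delta$ with the positive slope $2W$. By (7) it tends to $2\sigma<0.822\Delta$. It therefore has a maximum $V_m>\Delta$ at a finite distance.

A particle of negative mass is trapped at a maximum. For $\Delta<E<V_m$ the allowed region $V_1>E$ excludes both $R\to0$ and $R\to\infty$. The spinons never touch, and the triplet of the field remains bound throughout the motion. The levels $\omega_n=\omega_U+wE_n$ follow from the Bohr-Sommerfeld condition

$$w\int dR\,\sqrt{\frac{V_1(R)-E_n}{v}}=\pi\Big(n+\frac12\Big),\tag{13}$$

where the integral runs over a connected allowed interval. Write $V_1=\Delta f(\Delta R/v)$, with a universal function $f$. The number of quintuplet levels in this window is

$$N\simeq\nu\,\sin\frac k2\,\sqrt{\frac v\Delta},\qquad \nu=\frac1\pi\int_{f>1}dy\,\sqrt{f(y)-1}>0 .\tag{14}$$

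Each of them lies above the two-magnon continuum by

$$\omega_n-(\omega_U+2\sigma w)>(1-2c)\,\Delta w>0.17\,\Delta\sin\frac k2 .\tag{15}$$

The marginal couplings change $f$ by $O(1/\ell)$ and do not affect these conclusions.

These levels overlap the three-magnon continuum, so strictly speaking they are resonances. Their decay requires a nonadiabatic transition with a matrix element of order $p\Delta$, into a continuum which varies on the scale $\Delta$. The width is thus at most of order $p^2\Delta\sim\Delta^2/J$. This is small compared with the spacing $\Delta^{3/2}/J^{1/2}$.

The antibound quintuplet therefore reappears at weak dimerization as the top of a growing series of levels. It occurs throughout $\pi/2\le k\le\pi$, and by symmetry in the whole zone. For nearly isolated dimers it is restricted to the neighborhood of $k=\pi/2$ [3,5].

Equation (12) also gives the neutron line shape. In the uniform chain the structure factor has a cusp $A(k)\sqrt{\omega_U-\omega}$ on a smooth background, with $A(k)$ known exactly [20]. The cusp is the threshold law of two particles with a contact interaction [13]. Their relative wave function obeys $\psi(0)=0$, and the transition amplitude is proportional to $\psi'(0)$.

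The neutron creates the pair at $R\approx0$ and leaves the field in its vacuum. The relevant potential is therefore $wV_0(R/w)\simeq2WR$. With $\epsilon=\omega_U-\omega$, Eq. (12) becomes

$$-vw\,\psi''-2WR\,\psi=\epsilon\,\psi .\tag{16}$$

Its length and energy scales are $R_0=(vw/2W)^{1/3}$ and $\Gamma=2WR_0$. Since $R_0\sim(J/\Delta)^{2/3}\ll J/\Delta$, the linear form of $V_0$ is sufficient.

The spectral density is proportional to ${\rm Im}[\psi_+'(0)/\psi_+(0)]$, where the outgoing solution is

$$\psi_+=({\rm Bi}+i\,{\rm Ai})(-\epsilon/\Gamma-R/R_0).$$

We use the Wronskian ${\rm Ai}\,{\rm Bi}'-{\rm Ai}'\,{\rm Bi}=1/\pi$ and normalize to the cusp at $\epsilon\gg\Gamma$. With (3) the result is

$$S_{\rm edge}(k,\omega)=\frac{A(k)\sqrt\Gamma}{\pi\big[{\rm Ai}^2(-\epsilon/\Gamma)+{\rm Bi}^2(-\epsilon/\Gamma)\big]},\qquad \Gamma=\left[\frac{4\Delta^4\sin(k/2)}{27\,v}\right]^{1/3}.\tag{17}$$

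This is a spinon analogue of the Franz-Keldysh effect [21]. Above the edge the intensity falls off as $\exp[-\frac43(|\epsilon|/\Gamma)^{3/2}]$.

The exchange (10) has no first-order effect here, because the field is in a singlet state. In second order it displaces the profile by $O(\Delta/\ell^2)$. It also excites the field with small probability, which adds a background that is smooth on the scale $\Gamma$.

The cusp of the uniform chain is thus not the limit of a square root edge of the two-magnon continuum. It emerges from the smooth profile (17), which lies $2c\Delta\sin(k/2)$ below that edge.

In summary, the weakly dimerized chain at finite wave vector reduces to one or two static interfaces in the sine-Gordon model. The singlet is bound by $\Delta|\sin k|$ and approaches the magnon logarithmically. The bound $c<\frac12$ produces a series of quintuplet levels above the two-magnon continuum. The upper two-spinon edge takes the form (17), whose shape and width contain no adjustable parameter.

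Several questions remain open. We have shown that $b$, $c$ and $\nu$ are positive and have bounded $c$, but we have not computed them. The crossover $\sin^2k\sim\Delta/J$ and intermediate $\delta$ are not covered. By (9), a second triplet with binding energy of order $\Delta$ exists exactly if the interface has a second bound level, and then it exists at all $0<k<\pi$. We have not decided whether this is the case. Finally, the corrections in $1/\ell$ vanish slowly and CuGeO$_3$ is frustrated, so a quantitative comparison with that compound requires more than the leading order.

---

[1] M. Hase, I. Terasaki, and K. Uchinokura, Phys. Rev. Lett. **70**, 3651 (1993).

[2] M. Aïn *et al.*, Phys. Rev. Lett. **78**, 1560 (1997).

[3] G. S. Uhrig and H. J. Schulz, Phys. Rev. B **54**, R9624 (1996).

[4] G. Bouzerar, A. P. Kampf, and G. I. Japaridze, Phys. Rev. B **58**, 3117 (1998); T. Barnes, J. Riera, and D. A. Tennant, *ibid.* **59**, 11384 (1999).

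[5] W. Zheng, C. J. Hamer, R. R. P. Singh, S. Trebst, and H. Monien, Phys. Rev. B **63**, 144411 (2001).

[6] K. P. Schmidt, C. Knetter, and G. S. Uhrig, Phys. Rev. B **69**, 104417 (2004).

[7] F. D. M. Haldane, Phys. Rev. B **25**, 4925 (1982); I. Affleck, Nucl. Phys. B **265**, 409 (1986).

[8] I. Affleck, cond-mat/9705127; T. M. R. Byrnes, M. T. Murphy, and O. P. Sushkov, cond-mat/9902249; S. B. Rutkevich, arXiv:2207.12215.

[9] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979); J. L. Black and V. J. Emery, *ibid.* **23**, 429 (1981).

[10] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995); E. Orignac, Eur. Phys. J. B **39**, 335 (2004).

[11] L. D. Faddeev and L. A. Takhtajan, Phys. Lett. A **85**, 375 (1981); J. Sov. Math. **24**, 241 (1984).

[12] M. Pustilnik, M. Khodas, A. Kamenev, and L. I. Glazman, Phys. Rev. Lett. **96**, 196405 (2006); A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

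[13] R. G. Pereira, S. R. White, and I. Affleck, Phys. Rev. Lett. **100**, 027206 (2008).

[14] R. G. Pereira, K. Penc, S. R. White, P. D. Sacramento, and J. M. P. Carmelo, Phys. Rev. B **85**, 165132 (2012).

[15] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[16] T. Nakano and H. Fukuyama, J. Phys. Soc. Jpn. **49**, 1679 (1980).

[17] H. N. V. Temperley and E. H. Lieb, Proc. R. Soc. London A **322**, 251 (1971); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[18] I. Affleck, D. Gepner, H. J. Schulz, and T. Ziman, J. Phys. A **22**, 511 (1989).

[19] G. S. Uhrig, F. Schönfeld, M. Laukamp, and E. Dagotto, Eur. Phys. J. B **7**, 67 (1999).

[20] M. Karbach, G. Müller, A. H. Bougourzi, A. Fledderjohann, and K.-H. Mütter, Phys. Rev. B **55**, 12510 (1997).

[21] W. Franz, Z. Naturforsch. A **13**, 484 (1958); L. V. Keldysh, Sov. Phys. JETP **7**, 788 (1958).
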